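\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb, natbib}
\usepackage[margin=1.1in]{geometry}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\real}{\mathbb{R}}
\newcommand{\scX}{\mathcal{X}}
\newcommand{\scH}{\mathcal{H}}
\newcommand{\scP}{\mathcal{P}}
\newcommand{\scQ}{\mathcal{Q}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\Pw}{\Pi_{\rm w}}
\newcommand{\Pa}{\Pi_{\rm a}}
\newcommand{\Pwa}{\Pi_{\rm wa}}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Adaptive Convergence Rates of Dependent Dirichlet Process Mixtures: Weights Versus Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Posterior convergence rates are derived for dependent Dirichlet process and probit stick-breaking mixtures of normals, driven by rescaled Gaussian processes, for a $d$-variate response and $p$ predictors. If the predictors act on the weights, the posterior adapts to every H\"older smoothness $\beta$ at the minimax rate $n^{-\beta/(2\beta+d+p)}$, up to logarithms. If they act only on the atoms, it does not. The exact worst-case exponent over compactly supported densities is then $\beta/[2\beta+d+p\{\beta+\max(\beta,1)\}]$, and at some infinitely smooth bimodal densities the rate is $n^{-1/(2p+2)+o(1)}$. The minimax rate returns for a class of densities without deep valleys. The proofs use a sieve that truncates the stick-breaking series separately in each region of the predictor space.
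\end{abstract}

\section{Introduction}

\citet{tokdar11} showed that a sieve obtained by truncating the stick-breaking series yields adaptive convergence rates for Dirichlet process (DP) mixtures of multivariate normals, and \citet{stg13} extended the rates to the whole H\"older scale. The first of these papers also anticipated uses beyond the DP, pointing to stick-breaking mixtures that depend on predictors. The prototype of these models is the dependent Dirichlet process (DDP) of \citet{mac99}, in which the weights, the atoms, or both are stochastic processes indexed by the predictors.

A user of the DDP has to decide where to put the dependence. The single-weights version, with only the atoms varying, is popular because ordinary DP algorithms apply to it; Gaussian process atoms were used by \citet{gkm05}. Varying weights, as in \citet{rd11}, are harder to compute with. The choice is a main theme of the surveys by \citet{quintana22} and \citet{wade23}. Support and consistency results do not decide it. All three versions have full support \citep{bjq12}, and both varying weights and varying atoms give consistent posteriors \citep{pdt13}. To our knowledge, adaptive rates have not been established for any of the three. Such rates are known for other priors on conditional densities: finite mixtures with normalized kernel weights \citep{np17}, and spline or polynomial series \citep{sg16, ns26}.

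This article derives the rates and finds that the choice changes the power of $n$. With varying weights, one fixed prior is nearly minimax at every smoothness level. With constant weights, the prior is polynomially suboptimal at every smoothness level, and we identify its exact exponent. The reason is that a mixture with constant weights can shift probability from one mode to another only by sending atoms across the valley between them. The crossings must be fast, and the length-scale that allows this makes every atom expensive. We confirm this explanation by proving that the same prior is nearly minimax when there are no deep valleys.

Two difficulties arise that are absent for the DP mixture. First, a sieve with prior mass $1-e^{-M}$ obtained by truncating the series must allow about $M$ components, and about $M$ degrees of freedom in each. Its entropy is of order $M^2$, where $M$ is needed. \citet{pdt13} control the entropy by making later components flatter a priori. We keep the components identically distributed and change the sieve. Second, the usual approximation by finite mixtures produces weights that depend on the predictors. For constant weights we give two other constructions, one in which the atoms jump and one in which they move smoothly.

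\section{Three dependent stick-breaking mixture models}
\label{model}

Let $\scX=[0,1]^p$ with $p\ge1$, and write $\phi_\sigma$ for the $N(0,\sigma^2I)$ density in any dimension. For $x\in\scX$ and $y\in\real^d$ put
\begin{equation}
\label{mix}
f(y|x)=\sum_{j=1}^\infty\pi_j(x)\,\phi_\sigma(y-Z_j(x)),\qquad \pi_j=V_j\prod_{i<j}(1-V_i),\qquad V_j(x)=\Psi(\xi_j(x)).
\end{equation}
Let $W^a$ be the centered Gaussian process with covariance $\exp(-a^2|x-x'|^2)$. As in \citet{vv09} and \citet{tokdar11}, take $A^p$ and $\sigma^{-d}$ to be independent gamma variables with fixed parameters. Given $(A,\sigma)$, the $\xi_j$ and the coordinates of the $Z_j$ are independent. Each is either \emph{varying}, meaning a copy of $W^A$, or \emph{constant}, meaning a single $N(0,1)$ variable. This gives three priors on $f$:
\begin{center}
\begin{tabular}{lll}
$\Pw$: & varying $\xi_j$, constant $Z_j$ & (single-atoms model),\\
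$\Pwa$: & varying $\xi_j$, varying $Z_j$ & (general model),\\
$\Pa$: & constant $\xi_j$, varying $Z_j$ & (single-weights model).
\end{tabular}
\end{center}
Almost surely $\inf_x\xi_j(x)>0$ for infinitely many $j$, so the weights sum to one at every $x$.

The link $\Psi(t)=1-\Phi(-t)^{1/\alpha}$, $\alpha>0$, makes $V_j(x)\sim\textit{Be}(1,\alpha)$ and gives the DDP. The link $\Phi(\alpha_0+\alpha t)$ gives probit stick-breaking, and $\logit^{-1}(\alpha_0+\alpha t)$ gives logit stick-breaking. We use only the following property, which all three have (Lemma \ref{inverse}).
\begin{itemize}
\item[(L)] $\Psi$ is an increasing Lipschitz bijection of $\real$ onto $(0,1)$. For some $C$ and every real $v$, the function $\lambda=(\logit\circ\Psi)^{-1}$ extends holomorphically to the disc of radius $(2+|v|)^{-C}$ about $v$, and is bounded there by $(2+|v|)^C$.
\end{itemize}

\section{Posterior convergence rates and adaptability}
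\label{results}

Let $(X_i,Y_i)$, $i\le n$, be independent, where $X_i$ has a law $\mu$ on $\scX$ with density bounded away from $0$ and $\infty$, and $Y_i$ has conditional density $f_0(\cdot|X_i)$. The $L_1$ norm and the Hellinger distance $h(f,g)=\|\sqrt f-\sqrt g\|_2$ are taken with respect to $\mu(dx)dy$. Write $\Pi_n$ for the posterior. We say that it converges at rate $\epsilon_n$ if $\Pi_n\{h(f,f_0)>C\epsilon_n\}\to0$ in probability for some $C$.

Write $z=(x,y)$ and $f_0(z)=f_0(y|x)$. For $\beta>0$, let $\scH^\beta$ consist of the conditional densities that are defined for all $x\in\real^p$, satisfy $f_0(z)\le C\exp(-|y|^\gamma)$ for some $C,\gamma>0$, and admit a measurable function $\Lambda\ge1$ with the following two properties. First, whenever $f_0(z)>0$, there is a polynomial $P_z$ of degree less than $\beta$, with coefficients in $[-1,1]$, such that
\begin{equation}
\label{holder}
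\left|\frac{f_0(z+t/\Lambda(z))}{f_0(z)}-P_z(t)\right|\le|t|^\beta\qquad\text{for }|t|\le1 .
\end{equation}
Second,
\begin{equation}
\label{moment}
\sup_x\int\Lambda(x,y)^{2\beta}f_0(y|x)\,dy<\infty .
\end{equation}
Let $\scH_c^\beta$ be the subclass of densities that vanish for $y$ outside a bounded set.

If $f_0$ is locally $\beta$-H\"older with envelope $L$, one may take $\Lambda$ to be a multiple of $1+\sum_{0<|k|<\beta}(|D^kf_0|/f_0)^{1/|k|}+(L/f_0)^{1/\beta}$. So \eqref{moment} is the type of condition used by \citet{stg13} and \citet{np17}, imposed uniformly in $x$. The class $\scH^\beta_c$ contains all small $\beta$-H\"older perturbations of a smooth bump on a cube inside its support. The usual minimax lower bound $n^{-\beta/(2\beta+d+p)}$ therefore applies to it.

In the next three theorems, $t$ is a finite constant that may depend on $f_0$ and on the prior.

\begin{theorem}[Varying weights]
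\label{thm w}
Let the prior be $\Pw$ or $\Pwa$. For every $\beta>0$ and $f_0\in\scH^\beta$, the posterior converges at rate $n^{-\beta/(2\beta+d+p)}(\log n)^t$.
\end{theorem}

\begin{theorem}[Constant weights]
\label{thm a}
Let the prior be $\Pa$. For $\beta>0$ put
\[
\beta^*=\beta+\max(\beta,1),\qquad \zeta_n=n^{-\beta/(2\beta+d+p\beta^*)} .
\]
\begin{enumerate}
\item At every $f_0\in\scH_c^\beta$ the posterior converges at rate $\zeta_n(\log n)^t$.
\item For some $f_0\in\scH^\beta_c$, $\Pi_n\{h(f,f_0)\le\zeta_n(\log n)^{-t}\}\to0$ in probability.
\item There is an infinitely differentiable $f_0\in\bigcap_\beta\scH_c^\beta$ such that, for every $\eta>0$,
\[
\Pi_n\big\{n^{-1/(2p+2)-\eta}\le h(f,f_0)\le n^{-1/(2p+2)+\eta}\big\}\to1
\]
in probability. With probability tending to one, the posterior mean is also at Hellinger distance at least $n^{-1/(2p+2)-\eta}$ from $f_0$.
\end{enumerate}
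\end{theorem}

Since $\beta^*>1$, the loss is polynomial for every $\beta$. At the density in part 3, with a single predictor, constant weights give $n^{-1/4+o(1)}$ while varying weights give $n^{-1/2+o(1)}$.

For a function $F(x,y)$ and $0\le k\le d$, let $F_{[k]}$ be its integral over $y_{k+1},\dots,y_d$. For $k\ge1$ let $F_{[k]}^-$ and $F_{[k]}^+$ be the integrals of $F_{[k]}$, in its last argument, over $(-\infty,y_k)$ and $(y_k,\infty)$.

\begin{theorem}[Constant weights, no deep valleys]
\label{thm v}
Let $\beta\ge1$ and $f_0\in\scH_c^\beta$. Suppose that, for some $C$,
\begin{equation}
\label{valley}
\Lambda\le C(1+|\log f_0|)^C,\qquad\text{and}\qquad \min\big(f_{0[k]}^-,f_{0[k]}^+\big)\le Cf_{0[k]}\quad(k=1,\dots,d).
\end{equation}
Then the posterior under $\Pa$ converges at rate $n^{-\beta/(2\beta+d+p)}(\log n)^t$.
\end{theorem}

\begin{remark}
The densities used for Theorem \ref{thm a}(2, 3) satisfy the first condition in \eqref{valley}, so the second condition is what separates the two theorems. It holds if each $f_0(\cdot|x)$ is within a fixed factor of a log-concave density, because marginals of log-concave functions are log-concave and hence unimodal. For $d=1$ it suffices to be within a fixed factor of a unimodal density.
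\end{remark}

\begin{remark}
We do not optimize the powers of $\log n$. The lower bounds concern Hellinger loss and the Gaussian process atoms of Section \ref{model}. Stick-breaking priors built from kernels, such as that of \citet{dp08}, are not treated.
\end{remark}

Throughout, $\ell=\log n$ and $n$ is large. We write $u\lesssim v$ for $u\le Cv$, and $u\preceq v$ for $u\le C\ell^Cv$, with $C$ not depending on $n$. A quantity is \emph{negligible} if it is $O(n^{-C})$ for every $C$, uniformly in the variables involved. With $E_0$ denoting expectation under the truth, put
\[
B(\epsilon)=\big\{f:E_0\log(f_0/f)\le\epsilon^2,\ E_0\log^2(f_0/f)\le\epsilon^2\big\},\qquad \Omega(f)=\int_{\{f_0=0\}}f\,dy\,d\mu .
\]
Note that $\Omega(f)\le h^2(f,f_0)\le\|f-f_0\|_1$. Covering numbers are denoted by $N(\epsilon,\cdot,\cdot)$. We use the general theory of \citet{ggv00} in the following form.

\begin{theorem}
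\label{general}
Suppose that $M=n\tilde\epsilon_n^2\to\infty$ and
\begin{equation}
\label{thick}
\Pi(B(\tilde\epsilon_n))\ge e^{-n\tilde\epsilon_n^2}.
\end{equation}
\begin{enumerate}
\item If $\int_{\scA_n}\{1-\Omega(f)\}^n\,\Pi(df)=o(e^{-3M})$, then $\Pi_n(\scA_n)\to0$ in probability.
\item If $\epsilon_n\ge\tilde\epsilon_n$ and $\log N(\epsilon_n,\scP_n,h)\lesssim n\epsilon_n^2$, then $\Pi_n\{f\in\scP_n:h(f,f_0)>C\epsilon_n\}\to0$ in probability for some $C$.
\end{enumerate}
\end{theorem}

Indeed, by their Lemma 8.1 the integrated likelihood ratio exceeds $e^{-3M}$ with probability tending to one. Part 1 follows because the likelihood ratio at $f$ has mean $\{1-\Omega(f)\}^n$. Part 2 follows from the tests in their Theorem 7.1.

Section \ref{s sieve} shows that for our priors \eqref{thick} alone determines a rate. Section \ref{s thick} verifies \eqref{thick}, and Section \ref{s thin} proves the lower bounds.

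\section{Sieve construction}
\label{s sieve}

\subsection{The local construct}

Given $A=a$, let $m=\lceil a\rceil$ and divide $\scX$ into $m^p$ cubes $I$ of side $1/m$, called \emph{cells}, with centers $x_I$. Call a function \emph{regular} if, on each cell, it is within $n^{-10}$ of a polynomial in $m(x-x_I)$ of degree at most $\ell$ with coefficients bounded by $n^2$. A vector function is regular if its coordinates are.

The sieve limits the total number of pairs (component, cell) in use. Let $\scQ(S)$ be the set of sub-probability conditional densities for which there are an integer $m$, a bandwidth $\sigma\in[n^{-2},e^{n^2}]$ and integers $H_I\ge1$ with $\sum_IH_I\le S$, such that
\[
f(y|x)=\sum_{j\le H_I}\pi_j(x)\phi_\sigma(y-Z_j(x)),\qquad x\in I .
\]
Here the $Z_j$ are regular, and the $\pi_j$ are either constants or are formed as in \eqref{mix} from regular $\xi_j$.

\begin{theorem}
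\label{sieve}
Let $1\le M\le n$, $S=\lceil M\ell^4\rceil$ and $\scQ=\scQ(S)$, and let $\dist$ denote $L_1$ distance. There are constants $c,C>0$ for which the following hold.
\begin{enumerate}
\item $\log N(1/n,\scQ,\|\cdot\|_1)\lesssim M\ell^{p+5}$.
\item Under $\Pw$ and $\Pwa$, $\Pr\{\dist(f,\scQ)>1/n\}\lesssim e^{-cM\ell}$.
\item If $f_0$ vanishes for $y_1>R$, then under $\Pa$, $\Pr\{\dist(f,\scQ)>1/n+C\Omega(f)\}\lesssim e^{-cM\ell}$.
\end{enumerate}
\end{theorem}

\begin{proof}
There are at most $S2^S$ choices of $m$ and $(H_I)$. Replace the regular functions by their polynomials, which have $O(S\ell^p)$ coefficients in all. Round these coefficients, any constant weights, and $\log\sigma$ down to multiples of $n^{-11}$. Each rounded number has $n^{O(1)}$ possible values. The atoms and the $V_j$ move by $O(n^{-10})$, so the $L_1$ error is $O\{n^{-10}(\sigma^{-1}+S^2)\}=o(1/n)$. This proves part 1.

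By the gamma tails and Lemma \ref{regular}, outside an event of probability $O(e^{-cM\ell})$ we have $m^p\le M\ell$ and $\sigma\in[n^{-2},e^{n^2}]$, and $\xi_j,Z_j$ are regular for all $j\le n^2$. The remaining probabilities are computed given a value of $A$ with $m^p\le M\ell$.

For part 2, call $(j,I)$ a success if $\inf_I\xi_j>0$. Let $J=\lceil\ell^2\rceil$, and let $H_I$ be the index of the $J$th success in the cell $I$. On $I$ the weight beyond $H_I$ is at most $\{1-\Psi(0)\}^J$, which is negligible. It remains to bound $\sum_IH_I$. If this sum exceeds $S$, there are integers $0\le H_I'\le H_I$ with sum $S$. The $S$ pairs $\{(j,I):j\le H'_I\}$ then contain at most $Jm^p=o(S)$ successes. For a fixed vector $(H_I')$, Lemma \ref{count} bounds the probability of this by $e^{-\kappa S}$. There are at most $(S+1)^{m^p}=e^{o(S)}$ such vectors, and part 2 follows.

For part 3, Hoeffding's inequality for the signs of the $\xi_j$ gives
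\begin{equation}
\label{tail}
\Pr\Big[\sum_{j>H}\pi_j>\{1-\Psi(0)\}^{H/4}\Big]\le e^{-H/8}.
\end{equation}
If $m^p\le\ell^2$, it is enough to keep the first $\lfloor M\ell^2\rfloor$ components. Suppose that $m^p>\ell^2$, and take $\kappa=\kappa(R)$ from Lemma \ref{count}. Call the $j$th atom \emph{free} if its first coordinate exceeds $R$ throughout at least $\kappa m^p$ cells, and \emph{confined} otherwise. On such a cell, at least half the mass of its kernel lies where $f_0=0$. Hence
\begin{equation}
\label{free}
\sum_{j\text{ free}}\pi_j\lesssim\Omega(f).
\end{equation}
By Lemma \ref{count} and independence, for every integer $H\ge1$,
\begin{equation}
\label{confined}
\Pr(\text{at least $H$ of the first $n^2$ atoms are confined})\le(n^2e^{-\kappa m^p})^H\le e^{-\kappa Hm^p/2}.
\end{equation}
So, except with probability $e^{-\kappa S/2}$, at most $S/m^p$ of them are confined. Keep only these components. The discarded mass is bounded by \eqref{free} and by \eqref{tail} with $H=n^2$.
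\end{proof}

\subsection{Sieves for Theorems \ref{thm w}--\ref{thm v}}

\begin{proposition}[Thickness suffices]
\label{suffices}
Let $\Pi$ be $\Pw$ or $\Pwa$ with $f_0$ arbitrary, or $\Pa$ with $f_0$ compactly supported. If \eqref{thick} holds with $\tilde\epsilon_n\le1$ and $n\tilde\epsilon_n^2\to\infty$, then the posterior converges at rate $\tilde\epsilon_n\ell^{(p+5)/2}$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{sieve} with $M=n\tilde\epsilon_n^2$. By Theorem \ref{general}(1), the exceptional set in Theorem \ref{sieve} and the set $\{\Omega(f)>4M/n\}$ both have vanishing posterior probability. Every other $f$ lies in $\scP_n=\{f:\dist(f,\scQ)\le CM/n\}$. This set is covered by $\exp(CM\ell^{p+5})$ Hellinger balls of radius $O(\tilde\epsilon_n)$, so Theorem \ref{general}(2) applies.
\end{proof}

\section{Prior thickness}
\label{s thick}

Fix $f_0\in\scH^\beta$ and a bandwidth $s=n^{-c_0}$ with $0<c_0<1$. Put $\delta=e^{-\ell^3}$. Lemma \ref{approx} provides a smooth mixing function $G(x,y)$, grid points $z_1,\dots,z_N\in\real^d$ with $N\preceq s^{-d}$ and $|z_j|\preceq1$, and probability vectors $\omega(x)\propto\tilde\omega(x)$, such that $\sum_j\omega_j(x)\phi_s(y-z_j)$ is within Hellinger distance $\preceq s^\beta$ of $f_0$.

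Call a function on $\real^p$ \emph{$r$-analytic on $E$} if, for each $x\in E$, it agrees at the real points of the polydisc of radius $r$ about $x$ with a function that is holomorphic there and has modulus $\preceq1$. Let $a_r=3\ell^4/r$. By Lemma \ref{ball}, when $A\in[a_r,2a_r]$ the process $W^A$ follows such a function on $E$ to accuracy $\delta$ with negative log-probability $\preceq r^{-p}$. Also,
\begin{equation}
\label{hyper}
-\log\Pr\{a_r\le A\le2a_r,\ s\le\sigma\le s(1+\delta)\}\preceq r^{-p}+s^{-d}.
\end{equation}

\begin{proposition}[Varying weights]
\label{thick w}
For $\Pw$ and $\Pwa$, \eqref{thick} holds with $\tilde\epsilon_n=n^{-\beta/(2\beta+d+p)}\ell^t$ for some $t$.
\end{proposition}

\begin{proof}
Take $s=n^{-1/(2\beta+d+p)}$. For $j<N$, the $j$th stick-breaking proportion of $\omega(x)$ has logit
\[
v_j(x)=\log\tilde\omega_j(x)-\log\sum_{i>j}\tilde\omega_i(x).
\]
Put $v_N=\ell^3$. By Lemma \ref{approx}(2), $|v_j|\le\ell^3$, and $v_j$ extends holomorphically with $|v_j(x+u)-v_j(x)|\lesssim\ell^2|u|/s$ for complex $|u|\le s/\ell^3$. By (L), each $\lambda\circ v_j$ is therefore $r$-analytic on $\scX$, with $r=s/\ell^C$ for a large $C$.

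Intersect the event in \eqref{hyper} with the events $\|\xi_j-\lambda\circ v_j\|_\infty\le\delta$ and $\|Z_j-z_j\|_\infty\le\delta$ for $j\le N$. The result has negative log-probability $\preceq s^{-d-p}=ns^{2\beta}$. On it, $|\pi_j-\omega_j|\lesssim N\delta$ for $j\le N$. So $f$ is at negligible $L_1$ distance from $\sum_j\omega_j\phi_s(\cdot-z_j)$, and $\pi_j\ge e^{-2\ell^2}$ for $j\le N$. Lemma \ref{kl} gives $f\in B(s^\beta\ell^t)$ for large $t$.
\end{proof}

Both constructions for constant weights pass through the next statement.

\begin{proposition}
\label{template}
Let $1/n\le r\le1$. Suppose there are a probability vector $(q_i)$ of length $\preceq s^{-d}$, and functions $\theta_i:\real^p\to\real^d$ that are $r$-analytic on sets $E_i\subset\scX$, such that
\[
h^2\Big(f_0,\sum_iq_i\phi_s(\cdot-\theta_i)\Big)+\sum_iq_i\,\mu(\scX\setminus E_i)\preceq s^{2\beta}.
\]
Then $-\log\Pa(B(s^\beta\ell^t))\preceq s^{-d}r^{-p}$ for some $t$.
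\end{proposition}

\begin{proof}
Append the constant atoms $z_1,\dots,z_N$, with weight $e^{-\ell^2}$ each, and renormalize. This changes the mixture negligibly. Each stick-breaking proportion of the new weight vector is within $\delta$ of a number whose logit is at most $\ell^3$ in absolute value. By (L), $V_i$ matches it to within $O(\delta)$ with negative log-probability $\preceq1$.

Impose these events, the event in \eqref{hyper}, and $\sup_{E_i}|Z_i-\theta_i|_\infty\le\delta$ for every $i$. The negative log-probability is $\preceq s^{-d}r^{-p}$. At a point outside $E_i$, the $i$th component contributes at most $2q_i$ to the $L_1$ error. All other errors are negligible. Thus $h^2(f,f_0)\preceq s^{2\beta}$, and the appended atoms allow us to apply Lemma \ref{kl}.
\end{proof}

In the first construction, an atom that jumps twice as often is given half the weight.

\begin{proposition}[Jumping atoms]
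\label{thick a}
For $\Pa$, \eqref{thick} holds with $\tilde\epsilon_n=\zeta_n\ell^t$ for some $t$.
\end{proposition}

\begin{proof}
Take $s=n^{-1/(2\beta+d+p\beta^*)}$, $r=s^{\beta^*}$ and $J=\lceil\ell^2\rceil$. By Lemma \ref{approx}(3), there is an integer $k_0\ge0$ with $2^{k_0}\lesssim s^{\min(\beta,1)-1}$ such that
\[
\sum_j\inf_Q\omega_j\ge1-2^{k_0-k}\qquad\text{for every dyadic cube $Q\subset\scX$ of side }2^{-k}.
\]
Put $\nu^Q=0$ for the cubes of level $k_0$. For a cube $Q$ of level $k>k_0$ with parent $Q'$, choose recursively a vector $\nu^Q$ with
\[
\nu_j^{Q'}\le\nu_j^Q\le\inf_Q\omega_j,\qquad\sum_j\nu_j^Q=1-2^{k_0-k}.
\]
This is possible by interpolating between the two bounds. The increment $\nu^Q-\nu^{Q'}$ is nonnegative, and its total mass $2^{k_0-k}$ is the same for all cubes of level $k$.

Define weights, free of $x$, by
\[
q_{ki}=2^{k_0-k}N^{-1}(1-1/N)^{i-1},\qquad k_0<k\le k_0+J,\quad1\le i\le NJ.
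\]
For each cube $Q$ of level $k$, fill the $N$ coordinates of $\nu^Q-\nu^{Q'}$ with $q_{k1},q_{k2},\dots$ in turn. Before step $i$ the unfilled mass is exactly $Nq_{ki}$, so some coordinate $j(Q,i)$ has room for $q_{ki}$. Place it there, and put $\theta_{ki}=z_{j(Q,i)}$ on $Q$. At every $x$, the total weight placed at $z_j$ is at most $\omega_j(x)$. Moreover $\sum q_{ki}\ge1-2^{-J}-e^{-J}$. After renormalizing, $\sum q_{ki}\phi_s(\cdot-\theta_{ki})$ is therefore at negligible $L_1$ distance from $\sum\omega_j\phi_s(\cdot-z_j)$.

The function $\theta_{ki}$ is $r$-analytic at points farther than $r$ from the faces of the level $k$ cubes. The remaining points have measure $O(2^kr)$. Finally,
\[
\sum_{k,i}q_{ki}2^kr\lesssim J2^{k_0}r\preceq s^{\min(\beta,1)-1+\beta^*}=s^{2\beta}.
\]
Apply Proposition \ref{template}, noting that $s^{-d}r^{-p}=ns^{2\beta}$.
\end{proof}

The second construction applies the triangular transformation of \citet{rosenblatt52} to $G$. It then discretizes the reference measure by moment matching, in the manner of \citet{gv01}.

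\begin{proposition}[Smoothly moving atoms]
\label{thick v}
Under the assumptions of Theorem \ref{thm v}, \eqref{thick} holds for $\Pa$ with $\tilde\epsilon_n=n^{-\beta/(2\beta+d+p)}\ell^t$ for some $t$.
\end{proposition}

\begin{proof}
Take $s=n^{-1/(2\beta+d+p)}$. Integrating Lemma \ref{approx}(4) gives, for real $z$ and complex $|v|\le s$,
\begin{equation}
\label{compare}
|G^\pm_{[k]}(z+v)-f^\pm_{0[k]}(z)|\preceq sf^\pm_{0[k]}(z)+e^{-\ell^4},
\end{equation}
and the same bound without the superscripts. Put $U_k=\log(G_{[k]}^-/G_{[k]}^+)$. Since $G>0$, the map $y\mapsto U(x,y)$ is a triangular bijection of $\real^d$ for each $x$. It carries the density $G(x,\cdot)/G_{[0]}(x)$ to the law $\nu$ of $d$ independent standard logistic variables. Let $T(x,\cdot)$ be its inverse.

Fix $x\in\scX$ and $u\in[-\ell^2,\ell^2]^d$, and let $z=(x,T(x,u))$. We claim that, at $z$,
\begin{equation}
\label{induct}
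G_{[k]}\gtrsim\min(G_{[k]}^-,G_{[k]}^+)\gtrsim e^{-k\ell^2},\qquad k=1,\dots,d.
\end{equation}
Start from $G_{[0]}=1+o(1)$ and use induction. The second inequality follows from $G_{[k]}^-+G_{[k]}^+=G_{[k-1]}$ and $|u_k|\le\ell^2$. The additive error in \eqref{compare} is then of smaller order, so the first inequality follows from \eqref{compare} and \eqref{valley}. Taking $k=d$ also shows that $f_0(z)>0$, so $T(x,u)$ is bounded.

By \eqref{induct}, $\partial U_k/\partial y_k=G_{[k]}/G_{[k]}^-+G_{[k]}/G_{[k]}^+\gtrsim1$ at $z$. By \eqref{compare} and \eqref{induct}, $U$ is holomorphic on the complex ball of radius $s$ about $z$, with $|U-U(z)|\preceq s$ there. So the Jacobian of $(x,y)\mapsto(x,U)$ at $z$ is triangular, with entries $\preceq1$ by Cauchy's estimates and diagonal entries $\gtrsim1$. Its inverse has norm $\preceq1$. By Lemma \ref{inverse}, $T$ extends holomorphically to the polydisc of radius $r=s/\ell^C$ about $(x,u)$, and stays within $s$ of $T(x,u)$ there.

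Tile $[-\ell^2,\ell^2]^d$ by $\preceq s^{-d}$ cubes of side at most $r$. The $\nu$-mass outside them is negligible. On each cube, use Carath\'eodory's theorem to replace $\nu$ by a measure with $\preceq1$ atoms and the same moments up to degree $\ell^2$. Let $\sum q_i\delta_{u_i}$ be the renormalized result, which does not depend on $x$.

If $u_0$ is the center of a cube, then $u\mapsto\phi_s(y-T(x,u))$ is holomorphic on the polydisc of radius $r$ about $u_0$, and is bounded there by $C\phi_{2s}(y-T(x,u_0))$. On the cube, its Taylor remainder beyond degree $\ell^2$ is a negligible multiple of this bound. Hence $\sum_iq_i\phi_s(y-T(x,u_i))$ is at negligible $L_1$ distance from
\[
\int\phi_s(y-T(x,u))\,\nu(du)=\frac{1}{G_{[0]}(x)}\int\phi_s(y-y')G(x,y')\,dy' .
\]
By Lemma \ref{approx}(1), Proposition \ref{template} applies with $\theta_i=T(\cdot,u_i)$ and $E_i=\scX$. Here $s^{-d}r^{-p}\preceq ns^{2\beta}$.
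\end{proof}

Propositions \ref{thick w}, \ref{thick a} and \ref{thick v}, combined with Proposition \ref{suffices}, prove Theorem \ref{thm w}, Theorem \ref{thm a}(1) and Theorem \ref{thm v}, respectively.

\section{Prior thinness and lower bounds}
\label{s thin}

As in \citet{castillo08}, we obtain lower bounds by showing that small balls about $f_0$ have too little prior mass. Let $b(y)=\prod_i\exp\{-1/(1-4y_i^2)\}$ on $(-1/2,1/2)^d$, and $b=0$ elsewhere. Put
\[
\rho(u)=\sum_{j\ge1}\rho_j\cos(2\pi2^ju),\qquad\rho_j=\frac{2^{-j\beta}}{4j^2}.
\]
Then $|\rho|<1/2$ and $\rho$ is $\beta$-H\"older. Let $g_0$ be the density proportional to $b(y)\{1+\rho(y_1)\}$, let $y_*=(7/2,0,\dots,0)$, and define
\begin{equation}
\label{example}
f_0(y|x)=\frac{1+\rho(x_1)}2\,g_0(y-y_*)+\frac{1-\rho(x_1)}2\,g_0(y+y_*).
\end{equation}
This density vanishes unless $3<|y_1|<4$. It belongs to $\scH_c^\beta$: on the two bumps take $\Lambda=C\max_i\{1-4(y\mp y_*)_i^2\}^{-2}$. The \emph{smooth version} of \eqref{example} keeps only the first term of $\rho$, and belongs to every $\scH_c^\beta$.

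For an integer $k\ge1$ put
\[
\Gamma_k(f)=\int_\scX\cos(2\pi kx_1)\int\sgn(y_1)f(y|x)\,dy\,dx .
\]
Then $\Gamma_{2^j}(f_0)=\rho_j/2$ and $|\Gamma_k(f)-\Gamma_k(f_0)|\lesssim h(f,f_0)$. The next result bounds the transfer of mass between the two modes by the mass spilled outside them.

\begin{proposition}
\label{flux}
Let $f_0$ be either version of \eqref{example}. Let $f$ be of the form \eqref{mix}, with constant weights and any $\sigma$. Suppose that $\sum_{j>n^2}\pi_j\le n^{-10}$, and that the first $n^2$ atoms are regular with $m\le n^2$. Then
\[
|\Gamma_k(f)|\lesssim(1+m\ell^3/k)\,\Omega(f)+n^{-8}.
\]
\end{proposition}

\begin{proof}
Let $\xi\sim N(0,1)$ and $\tau(u)=\Pr(|u+\sigma\xi|\notin[3,4])$. Then $\Omega(f)\gtrsim\sum_j\pi_j\int\tau(Z_{j1}(x))\,dx$. We have $\tau(u)\ge1/2$ for $|u|\ge4$. Considering $\sigma\le1$ and $\sigma>1$ separately gives $\tau(u)\ge1/5$ for $|u|\le2$. Let $\chi(u)=\max\{-1,\min(1,u)\}$. Then
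\[
|E\sgn(u+\sigma\xi)-\chi(u)|\le10\tau(u),
\]
because for $|u|\ge2$ the left side equals $2\Pr(|u|+\sigma\xi>2|u|)\le2\tau(u)$. It is therefore enough to show, for a regular function $w$ and fixed $x_2,\dots,x_p$, that
\begin{equation}
\label{line}
\Big|\int_0^1\chi(w)\cos(2\pi kx_1)\,dx_1\Big|\lesssim\frac{m\ell^3}k\int_0^1\tau(w)\,dx_1+n^{-8}.
\end{equation}

The cells cut this line into $m$ segments. On each, $w$ is within $n^{-10}$ of a polynomial $P$ of degree at most $\ell$. Call a segment active if $|P|\le1$ somewhere on it, and let $D$ be the number of active segments. The function $\chi\circ P$ is constant on an inactive segment, and has variation at most $2\ell$ on an active one. Its jumps between segments are at most $2n^{-10}$. Integration by parts bounds the left side of \eqref{line} by $O(D\ell/k+n^{-8})$.

On an active segment, Markov's inequality for polynomials gives $\max|P'|\le2m\ell^2\max|P|$. If $\max|P|\le10$, then $|P|\le3/2$ on an interval of length $\gtrsim1/(m\ell^2)$. Otherwise $|P|\ge5$ on such an interval. In both cases $\tau(w)\ge1/5$ on that interval. Hence $D\lesssim m\ell^2\int\tau(w)\,dx_1$, which proves \eqref{line}.
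\end{proof}

\begin{proof}[Proof of Theorem \ref{thm a}(2)]
Condition on $(A,\sigma)$. By \eqref{tail} and Lemma \ref{regular}, outside an event of probability $e^{-cn^2}$ we have $\sum_{j>n^2}\pi_j\le n^{-10}$, and either $m>n^2$ or the first $n^2$ atoms are regular. Work outside this event, and suppose that $h(f,f_0)\le\zeta=\zeta_n\ell^{-t}$. Then $\Omega(f)\le\zeta^2$. The constants hidden in $\preceq$ below do not depend on $t$.

Let $J$ be the largest integer with $\rho_J\ge C_0\zeta$, where $C_0$ is a large constant, and put $k=2^J$. Then $k\succeq\zeta^{-1/\beta}$.

\emph{The length-scale is short.} We have $\Gamma_2(f)\gtrsim1$ and $\Gamma_k(f)\ge\zeta$. If $m\le n^2$, Proposition \ref{flux} gives $m\succeq\zeta^{-2}$ and $m\succeq k/\zeta$. Together these say
\begin{equation}
\label{mlarge}
m\succeq\zeta^{-\beta^*/\beta},
\end{equation}
which also holds if $m>n^2$.

\emph{The bandwidth is small.} Since $7k/2$ is an integer and $b$ is infinitely differentiable,
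\[
\int\cos(2\pi ky_1)f_0(y|x)\,dy=\int\cos(2\pi ky_1)g_0(y)\,dy=c_1\rho_J+O(k^{-\beta-1})
\]
for a constant $c_1>0$. The same integral for $f$ is at most $\exp(-2\pi^2k^2\sigma^2)$. For large $C_0$ this forces $\exp(-2\pi^2k^2\sigma^2)\ge\zeta$, so $\sigma\preceq\zeta^{1/\beta}$.

\emph{Many atoms are confined.} Take $R=4$ in the proof of Theorem \ref{sieve}, and let $H$ be the number of confined atoms among the first $n^2$. By \eqref{free} they have total weight $1-o(1)$. For each $x$, the balls of radius $C\sigma$ about them carry at least half the mass of $f(\cdot|x)$, and mass $O(H\sigma^d)$ under $f_0(\cdot|x)$. As $\|f-f_0\|_1=o(1)$, we get $H\gtrsim\sigma^{-d}\succeq\zeta^{-d/\beta}$.

Now combine this with \eqref{mlarge} and \eqref{confined}, and integrate over $(A,\sigma)$. Since $\zeta_n^{-(d+p\beta^*)/\beta}=n\zeta_n^2$,
\[
\Pa\{h(f,f_0)\le\zeta\}\le\exp\big\{-n\zeta_n^2\,\ell^{\,t(d+p\beta^*)/\beta-C}\big\}+e^{-cn^2}.
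\]
For large $t$, Proposition \ref{thick a} and Theorem \ref{general}(1) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm a}(3)]
Use the smooth version of \eqref{example}. The upper bound follows from part 1, because $\beta/(2\beta+d+2p\beta)\to1/(2p+2)$ as $\beta\to\infty$.

For $1/n\le\zeta\le n^{-1/(2p+2)}$, let $\scA=\{f:\Gamma_2(f)\ge\rho_1/4,\ \Omega(f)\le\zeta^2\}$. Outside the same exceptional event as before, $f\in\scA$ implies $m\succeq\zeta^{-2}$ by Proposition \ref{flux}. By \eqref{free} it also implies that one of the first $n^2$ atoms is confined. Thus, uniformly in $(A,\sigma)$,
\begin{equation}
\label{thin}
\Pa(\scA\mid A,\sigma)\le\exp(-\zeta^{-2p}\ell^{-C})+e^{-cn^2}.
\end{equation}
Take $\zeta=n^{-1/(2p+2)-\eta}$ with $\eta$ small, so that $\zeta^{-2p}=n^{p/(p+1)+2p\eta}$. Proposition \ref{thick a} with a large $\beta$ gives \eqref{thick} with $n\tilde\epsilon_n^2\le n^{p/(p+1)+\eta}$. Hence $\Pi_n(\scA)\to0$. Since the posterior is consistent, $\Pi_n\{\Omega(f)>\zeta^2\}\to1$. Both lower bounds follow, because $\Omega$ is linear, $h^2(f,f_0)\ge\Omega(f)$, and $\eta$ is arbitrary.
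\end{proof}

\begin{remark}
For $p\ge2$, no other fixed prior on $(A,\sigma)$ restores adaptability. Under any such prior, $f$ exceeds some positive constant on the support of $f_0$ with positive probability, so the integrated likelihood ratio is at least $e^{-Cn}$. By \eqref{thin}, at the smooth version of \eqref{example} we then have $\Pi_n\{h(f,f_0)\le n^{-1/(2p)}\ell^{-t}\}\to0$ for large $t$.
\end{remark}

\appendix
\section{Appendix: Supporting results and proofs}

Let $\mathbb H^a$ be the reproducing kernel Hilbert space of $W^a$. The spectral measure $\mu_a$ of $W^a$ is $N(0,2a^2I)$. By Lemma 4.1 of \citet{vv09}, $\mathbb H^a$ consists of the real functions $x\mapsto\int e^{iv\cdot x}\psi(v)\mu_a(dv)$ with $\psi\in L_2(\mu_a)$, and the norm of such a function is $\|\psi\|_{L_2(\mu_a)}$.

\begin{lemma}
\label{regular}
$\Pr(W^a\text{ is not regular})\lesssim m^pe^{-n^2/2}$. The same bound holds for a constant $N(0,1)$ variable.
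\end{lemma}

\begin{proof}
The paths of $W^a$ are entire. The coefficient of $\{m(x-x_I)\}^k$ in the Taylor series at $x_I$ is centered normal, with variance $(a/m)^{2|k|}\prod_i(2k_i)!/k_i!^3\le4^{|k|}/k!$. Except with probability $2m^p\sum_k\exp(-4^{|k|}n^2/2)$, all these coefficients are bounded by $n4^{|k|}/\sqrt{k!}$. The terms of degree above $\ell$ then have a negligible sum. The constant case is immediate.
\end{proof}

\begin{lemma}
\label{count}
Let $W_1,W_2,\dots$ be independent copies of $W^a$. For each $R$ there is $\kappa>0$, not depending on $a$, such that for every finite set $\mathcal I$ of pairs $(j,I)$,
\[
\Pr\big[\#\{(j,I)\in\mathcal I:\inf\nolimits_IW_j>R\}\le\kappa|\mathcal I|\big]\le e^{-\kappa|\mathcal I|}.
\]
\end{lemma}

\begin{proof}
We first show that $\sum_I\sup_Iw^2\lesssim\|w\|_{\mathbb H^a}^2$ for $w\in\mathbb H^a$. If $a\le1$ there is one cell, and $|w|\le\|w\|_{\mathbb H^a}$. If $a>1$, Plancherel's identity bounds the $L_2(\real^p)$ norms of $w(\cdot/a)$ and its derivatives up to order $p$ by $C\|w\|_{\mathbb H^a}$. The rescaled cells have sides between $1/2$ and $1$. Apply Sobolev's inequality on each of them and sum.

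It follows that $F=\sum_{(j,I)\in\mathcal I}\min\{1,(\inf_IW_j-R)_+\}$ is Lipschitz under Cameron--Martin shifts of $(W_j)$, with constant $C|\mathcal I|^{1/2}$. By stationarity each summand has mean at least $c_R=E\min\{1,(\inf_\scX W^1-R)_+\}$. This is positive, because the support of $W^1$ contains all multiples of $e^{-|x|^2}$. The Gaussian concentration inequality gives $\Pr(F\le c_R|\mathcal I|/2)\le e^{-c|\mathcal I|}$. The count in the statement is at least $F$.
\end{proof}

\begin{lemma}
\label{ball}
Let $1/n\le r\le1$, let $\theta$ be $r$-analytic on $E\subset\scX$, and let $a\in[a_r,2a_r]$. Then $-\log\Pr(\sup_E|W^a-\theta|\le e^{-\ell^3})\preceq r^{-p}$.
\end{lemma}

\begin{proof}
Set $\theta$ to zero outside the polydiscs, so that $\|\theta\|_\infty+\|\theta\|_2\preceq1$. Let $T=\ell^4$, and let $\psi(u)=(\pi u)^{-1}\sin(u)e^{-u^2/(2T)}$ be the Gaussian-damped sinc kernel of sampling theory. If $F$ is holomorphic and bounded on $|u|<3T$, then
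\[
\int_{-2T}^{2T}\psi(u)F(u)\,du=F(0)+O(e^{-T/2}\sup|F|).
\]
To see this, indent the path at zero, split the sine into $e^{\pm iu}$, and move the two paths to $\operatorname{Im}u=\pm T$, keeping their endpoints. The residue is $F(0)$. On the horizontal and vertical parts of the new paths, $|u|\ge T$ and $|e^{\pm iu-u^2/(2T)}|\le e^{-T/2}$.

Let $w$ be the convolution of $\theta$ with $\prod_ia\psi(ax_i)$. Apply the display in each coordinate, using $ar\ge3T$, $\|\psi\|_1\preceq1$ and $\int_{|u|>2T}|\psi|\lesssim e^{-2T}$. This gives $\sup_E|w-\theta|\le e^{-\ell^3}/2$. The Fourier transform of $\psi$ is $\hat\psi(v)=\Pr\{|N(v,1/T)|\le1\}\lesssim e^{-v^2}$. Hence $\|w\|_{\mathbb H^a}^2\lesssim a^p\|\theta\|_2^2\preceq r^{-p}$.

By the Cameron--Martin inequality, $\Pr(\|W^a-w\|_\infty\le\epsilon)\ge\exp(-\|w\|_{\mathbb H^a}^2/2)\Pr(\|W^a\|_\infty\le\epsilon)$. Lemma 4.6 of \citet{vv09} states that $-\log\Pr(\|W^a\|_\infty\le\epsilon)\lesssim a^p\log^{p+1}(a/\epsilon)$ for $a\ge1$ and small $\epsilon$. Take $\epsilon=e^{-\ell^3}/2$.
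\end{proof}

\begin{lemma}
\label{inverse}
Let $F$ map the ball of radius $r$ about a real point $z_0\in\mathbb C^k$ holomorphically into $\mathbb C^k$, and be real at real points. Suppose that $|F-F(z_0)|\le Lr$ and $\|F'(z_0)^{-1}\|\le L$, with $L\ge1$. Then $F$ has a holomorphic right inverse, real at real points, on the ball of radius $c_kr/L^3$ about $F(z_0)$. In particular, the three links of Section \ref{model} satisfy (L).
\end{lemma}

\begin{proof}
Cauchy's estimates give $\|F''\|\lesssim L/r$ on the ball of radius $r/2$. So $z\mapsto z+F'(z_0)^{-1}\{v-F(z)\}$ contracts by a factor $1/2$ on the ball of radius $cr/L^2$. It maps this ball into itself when $|v-F(z_0)|\le cr/(2L^3)$. Its iterates, started at $z_0$, converge uniformly to the required inverse.

For each link, $\Psi'$ is bounded, and $F=\logit\circ\Psi$ satisfies $F'\ge c$ on $\real$. For real $u$ and complex $|v|\le c/(1+|u|)$, $\Psi(u+v)$ is holomorphic in $v$ and
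\[
|\Psi'(u+v)|\lesssim(1+|u|)\min\{\Psi(u),1-\Psi(u)\}.
\]
These facts are immediate for the logit link, and follow from Mills' ratio for the other two. After decreasing $c$, $F$ is therefore holomorphic and within $1$ of $F(u)$ on this disc. Apply the first assertion, noting that $|u|\lesssim1+|F(u)|$.
\end{proof}

The next lemma uses the idea, due to \citet{rousseau10} and \citet{krv10}, of correcting the mixing density to cancel the bias of a positive kernel. Let $\varphi(x,y)=\phi_1(x)\phi_{\sqrt2}(y)$. Choose a bounded function $L$, supported in the unit ball of $\real^{p+d}$, such that $\varphi*L$ has integral one and vanishing moments of orders $1,\dots,\lceil\beta\rceil$. These conditions form a triangular system for the moments of $L$, which a polynomial on the ball can satisfy. Let $L_s$ and $\varphi_s$ be the dilations by $s$ with the same integrals, and define
\[
g=\min\{(L_s*f_0)_+,\,2f_0\},\qquad G=\phi_s*g,
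\]
with convolutions on $\real^{p+d}$. Let $\Delta=s/\ell$ and $R_n=\ell^{2/\gamma}$. List the points of $\Delta\mathbb Z^d\cap[-2R_n,2R_n]^d$ as $z_1,\dots,z_N$, and put
\[
\tilde\omega_j(x)=\Delta^dG(x,z_j)+e^{-\ell^2},\qquad\omega_j=\tilde\omega_j\Big/\sum_i\tilde\omega_i .
\]

\begin{lemma}
\label{approx}
Let $f_0\in\scH^\beta$ and $\beta_1=\min(\beta,1)$.
\begin{enumerate}
\item Both $\int\phi_s(y-y')G(x,y')\,dy'/G_{[0]}(x)$ and $\sum_j\omega_j(x)\phi_s(y-z_j)$ are within Hellinger distance $\preceq s^\beta$ of $f_0(\cdot|x)$, uniformly in $x$.
\item Uniformly in $x$, $\sum_j\tilde\omega_j(x)=1+o(1)$. Each $\tilde\omega_j$ is entire, and $|\tilde\omega_j(x+u)/\tilde\omega_j(x)-1|\lesssim\ell^2|u|/s$ for complex $|u|\le s/\ell^2$.
\item For every cube $Q$ of side $\epsilon$, $\sum_j\inf_Q\omega_j\ge1-C\epsilon s^{\beta_1-1}$.
\item Under the assumptions of Theorem \ref{thm v}, $|G(z+v)-f_0(z)|\preceq sf_0(z)+e^{-\ell^4-|y|}$ for real $z$ and complex $|v|\le s$.
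\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{holder}, $P_z(0)=1$. Since $\int L=1$, it follows that if $f_0(z)>0$, $\epsilon\ge s$, and $\Lambda(z)\epsilon$ is below a small constant, then the truncation in $g$ is inactive within distance $\epsilon$ of $z$, and
\begin{equation}
\label{local}
|f_0(z')-f_0(z)|+|g(z')-f_0(z)|\lesssim\{\Lambda(z)\epsilon\}^{\beta_1}f_0(z)\qquad\text{for }|z'-z|\le\epsilon .
\end{equation}

\emph{Part 1.} The integral in the statement, before normalization, equals $\varphi_s*g$. Call $z$ good if $f_0(z)>0$ and $\Lambda(z)s\le\ell^{-2}$, and bad otherwise. By \eqref{moment}, $\int f_01_{\rm bad}\,dy\preceq s^{2\beta}$ for every $x$. Let $e(z)=\int_{|v|>s\ell}\varphi_s(v)f_0(z-v)\,dv$, whose integral over $y$ is negligible.

Within distance $s\ell$ of a good point $z$ we have $g=L_s*f_0$. Insert \eqref{holder} and use the vanishing moments; the Gaussian tail of the polynomial term is negligible. This gives $|\varphi_s*g-f_0|\lesssim(\Lambda s)^\beta f_0+e$ at $z$, and hence
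\[
(\sqrt{\varphi_s*g}-\sqrt{f_0})^2\lesssim(\Lambda s)^{2\beta}f_0+e\qquad\text{at good points.}
\]
For any $z$, a good point $z'$ within distance $s\ell$ has $f_0(z')\le2f_0(z)$. Since $g\le2f_0$,
\[
\varphi_s*g\le4f_0+2\varphi_s*(f_01_{\rm bad})+2e .
\]
Integrate the first bound over the good $y$ and the second over the bad $y$. This yields $\int(\sqrt{\varphi_s*g}-\sqrt{f_0})^2dy\preceq s^{2\beta}$.

Next, $\phi_s(y-w)\phi_s(w-y')=\phi_{\sqrt2s}(y-y')\,\phi_{s/\sqrt2}\{w-(y+y')/2\}$. By Poisson summation, $\Delta^d$ times the sum of the last factor over $w\in\Delta\mathbb Z^d$ is $1+O(e^{-\pi^2\ell^2})$. The lattice points outside $[-2R_n,2R_n]^d$ carry negligible mass, by the tail condition on $f_0$. So $\sum_j\tilde\omega_j\phi_s(\cdot-z_j)$ is at negligible $L_1$ distance from $\varphi_s*g$. Normalizing a function at most doubles its Hellinger distance from a density. This proves part 1 and the first claim of part 2.

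\emph{Part 2.} We have $\phi_s(v+u)=\phi_s(v)\exp\{-(2u\cdot v+u\cdot u)/(2s^2)\}$. For $|v|\le s\ell^2$ the last factor is $1+O(\ell^2|u|/s)$. As $g$ is bounded, the other $v$ contribute $O(e^{-\ell^4/4}|u|/s)$ to the change in $G$. This is absorbed because $\tilde\omega_j\ge e^{-\ell^2}$.

\emph{Part 3.} For $\epsilon\ge s$,
\begin{equation}
\label{osc}
\int\sup_{|u|\le\epsilon}\{g(x,y)-g(x+u,y)\}_+\,dy\lesssim\int(\Lambda\epsilon)^{\beta_1}f_0\,dy\lesssim\epsilon^{\beta_1}.
\end{equation}
Here we use \eqref{local} where $\Lambda\epsilon$ is small, and $0\le g\le2f_0$ elsewhere. We claim that, for all $\epsilon>0$,
\begin{equation}
\label{osc2}
\sum_j\sup_{|u|\le\epsilon}\{\tilde\omega_j(x)-\tilde\omega_j(x+u)\}_+\lesssim\epsilon s^{\beta_1-1}.
\end{equation}
For $\epsilon\ge s$ this follows from \eqref{osc} and $\Delta^d\sum_j\phi_s(z_j-y)\lesssim1$. For $\epsilon<s$, write the $j$th difference as
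\[
\Delta^d\iint\{\phi_s(v)-\phi_s(v+u)\}\,\phi_s(z_j-y)\,\{g(x-v,y)-g(x,y)\}\,dv\,dy .
\]
The first bracket is $O\{(\epsilon/s)\phi_{2s}(v)\}$. By \eqref{osc} at $x$ and at $x-v$, the last bracket has $L_1(dy)$ norm $O\{(s+|v|)^{\beta_1}\}$. This proves \eqref{osc2}. Applying \eqref{osc2} at both $x$ and $x+u$ shows that the sum $\sum_j\tilde\omega_j$ also changes by $O(\epsilon s^{\beta_1-1})$. Part 3 follows on normalizing.

\emph{Part 4.} For complex $|v|\le s$, the function $\phi_s(\cdot+v)$ has integral one and modulus $\lesssim\phi_{2s}$. So $|G(z+v)-f_0(z)|\lesssim\int\phi_{2s}(w)|g(z-w)-f_0(z)|\,dw$. The range $|w|>s\ell^3$ contributes $O(e^{-\ell^4})$. So does the remaining range, if $f_0\le e^{-\ell^4}$ within distance $s\ell^3$ of $z$. Otherwise some point within that distance has $\Lambda\preceq1$, by \eqref{valley}. Then \eqref{local} at that point gives $|g(z-w)-f_0(z)|\preceq sf_0(z)$ for $|w|\le s\ell^3$. This proves the claim for bounded $y$. For large $|y|$, compact support makes the integral $O(e^{-c|y|^2/s^2})$.
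\end{proof}

\begin{lemma}
\label{kl}
Let $f$ be of the form \eqref{mix} with $s\le\sigma\le2s$. Suppose that, for every $x\in\scX$, each $z_j$ is within distance $s$ of an atom of weight at least $e^{-2\ell^2}$. Then $E_0\log(f_0/f)$ and $E_0\log^2(f_0/f)$ are at most $C\ell^4h^2(f,f_0)$ plus a negligible term.
\end{lemma}

\begin{proof}
Put $u=f/f_0$. Then $E_0\log(f_0/f)=E_0(u-1-\log u)+\Omega(f)$. Where $u\ge e^{-3\ell^2}$, both $u-1-\log u$ and $\log^2u$ are $\lesssim\ell^4(\sqrt u-1)^2$. By assumption this covers all $|y|\le R_n$. Where $u<e^{-3\ell^2}$, both are at most $\log^2u\lesssim(\ell^2+|y|^2/s^2)^2$, as is seen from the atom near the origin. The integral of this bound against $f_0$ over $|y|>R_n$ is negligible.
\end{proof}

\end{document}
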